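\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,mathptmx}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Pro}{\mathbf{P}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}


\begin{document}

\title{Maximally symmetric stable curves via pointed
curves\footnote{2020MSC: 14H37}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van Opstall and Veliche on the stable
curves of genus $g$ with the most automorphisms, and correct it for
$g=4\cdot 2^n$ and $g=9\cdot 2^n$.
\end{abstract}

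We work with projective curves over $\C$. A \emph{line} is a copy of $\Pro^1$,
and $E$ is the elliptic curve with $j=0$.

Hurwitz's bound $84(g-1)$ fails badly for stable curves, since every tail
isomorphic to $E$ brings six automorphisms of its own. Van Opstall and Veliche
\cite{ov} call a stable curve \emph{maximally symmetric} if no stable curve of
the same genus has more automorphisms. Their Main Theorem offers such a curve
in each genus $g\geq2$: a tree of lines with $g$ tails $E$, shaped by the
binary expansion of $g$. Their proof improves an arbitrary curve by a long
series of surgeries, which remove components of higher genus, break cycles,
lower valences and regroup subtrees.

The theorem as printed in \cite{ov} is false in two series of genera. Attach
four copies of $E$ to a line at the vertices of a regular tetrahedron. This
curve has $12\cdot6^4$ automorphisms, whereas the bound of \cite{ov} is
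$8\cdot6^4$. Or take three lines, each with copies of $E$ at the cube roots of
unity, and attach them by their points at infinity to a fourth line. This curve
has $6\cdot3^3\cdot6^9=162\cdot6^9$ automorphisms, whereas the bound is
$128\cdot6^9$. Both examples persist when the genus is doubled. We prove the
theorem of \cite{ov} for every $g$ not of the form $4\cdot2^n$ or $9\cdot2^n$,
and the same argument gives the right answer in those genera.

No curve is improved by surgery here. We first bound the automorphism group of
a curve with a marked point. This is a one-step induction, because a finite
group fixing a point of a line is cyclic. The bound loses a factor of three for
each independent cycle of the dual graph, which is enough to exclude cycles.
What remains is to look at the central component of a tree. The last section,
which is not needed for the Main Theorem, lists all maximally symmetric curves
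by following the cases of equality.

The curves outside the two new series, the binary formula for their number of
automorphisms, and the use of the center of the tree all come from \cite{ov}.
The closest precedent for our method is the bound of Nakamura and Song
\cite{ns} for leafless graphs. They too estimate a vertex stabilizer by deleting
the vertex and inducting, and then bound an orbit by counting valences. No
result of either paper is used. We rely only on the following classical facts.
\begin{itemize}
\item A smooth curve of genus $h\geq2$ has at most $84(h-1)$ automorphisms, and
at most $48$ if $h=2$. At most six automorphisms of a smooth genus one curve fix
a given point, with equality exactly for $E$.
\item A finite group $H\subset\Aut\Pro^1$ is cyclic, dihedral, or one of $A_4$,
$S_4$, $A_5$. It fixes a point exactly when it is cyclic, and then in a suitable
coordinate it consists of rotations $z\mapsto\zeta z$. A cyclic or dihedral
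group with an orbit of size $r\geq3$ has order at most $2r$. The orbit sizes are
$4,6,12$ for $A_4$; $6,8,12,24$ for $S_4$; and $12,20,30,60$ for $A_5$.
\item A finite tree has a vertex or an edge preserved by all its automorphisms.
\end{itemize}

\section{Numerical preparation}

We define the bound as a maximum, so that the inequalities we need are nearly
automatic.

\begin{definition}
A \emph{block} is a number $2^n$, of \emph{weight} $\frac12$, or a number
$3\cdot2^n$, of weight $\frac38$ (always $n\geq0$). Let $w(g)$ be the largest
product of weights over all partitions of $g$ into blocks, and call a partition
attaining it \emph{optimal}. Put
\[
F(g)=12^g\,w(g).
\]
Thus $F(0)=1$, $F(1)=6$ and $F(2)=72$.
\end{definition}

Let $s(g)$ be the number of ones in the binary expansion of $g$. Let $k(g)$ be
the largest number of disjoint pairs of adjacent ones; it is attained by pairing
from the left.

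\begin{lemma}\label{binary}
The optimal partitions of $g$ are those which divide its binary ones into $k(g)$
adjacent pairs and $s(g)-2k(g)$ single digits. Hence
$w(g)=2^{-s(g)}(3/2)^{k(g)}$. In particular, $w$ of a block is its weight, and
\begin{equation}\label{rec}
F(r2^n+a)=r\,F(2^n)^r\,F(a)\qquad\text{for } r\in\{2,3\},\ 0\leq a<2^n.
\end{equation}
\end{lemma}

\begin{proof}
Two blocks with a binary one in the same place form one of the following five
pairs, where $u$ is a power of two. In each case the replacement shown has
larger weight:
\begin{gather*}
u+u\to2u,\qquad 3u+3u\to6u,\qquad u+3u\to4u,\\
2u+3u\to u+4u,\qquad 3u+6u\to u+8u.
\end{gather*}
So an optimal partition divides the ones of $g$ into adjacent pairs and single
digits. If there are $k$ pairs, its weight is $2^{-s(g)}(3/2)^k$. Equation
\eqref{rec} follows by splitting off the leading block $r2^n$, whose weight is
$r2^{-r}$.
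\end{proof}

\begin{example}
In base two $45$ is $101101$. Its optimal partition is $32+12+1$, and
$F(45)=\frac3{32}\cdot12^{45}$.
\end{example}

\begin{lemma}\label{ineq}
The function $F$ has the following properties.
\begin{enumerate}
\item $F(a)F(a')\leq F(a+a')$ for $a,a'\geq0$. In particular
$6^dF(a)\leq F(a+d)$.
\item $rF(a)^r\leq F(ra)$ for $r,a\geq1$.
\item $r^2F(a)^r\leq F(ra)$ for $r,a\geq1$, if $a$ is not a block.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, concatenate partitions. If $a$ is a block, the second part
is trivial for $r=1$, and for $r=2,3$ it says
\[
2\left(\tfrac12\right)^2\leq\tfrac12,\qquad
3\left(\tfrac12\right)^3\leq\tfrac38,\qquad
2\left(\tfrac38\right)^2\leq\tfrac38,\qquad
3\left(\tfrac38\right)^3\leq\tfrac14 .
\]
For $r\geq4$ we have $r\leq2(r-2)$, so by induction
$rF(a)^r\leq F(2a)F((r-2)a)\leq F(ra)$. Now let $a$ be arbitrary, with optimal
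partition $m_1+\dots+m_t$. Then
$r^tF(a)^r=\prod rF(m_i)^r\leq\prod F(rm_i)\leq F(ra)$, which gives the last two
parts.
\end{proof}

Since $48<72$, and $84(h-1)<6^h$ for $h\geq3$, a smooth curve $X$ of genus $h$
satisfies
\begin{equation}\label{smooth}
|\Aut X|<F(h)\qquad\text{if } h\geq2.
\end{equation}

\section{Marking a point and excluding cycles}

Automorphisms of a pointed curve are required to fix each marked point. The
letter $b$ denotes the first Betti number of the dual graph. Loops and multiple
edges are allowed, and an automorphism which exchanges the two branches of a
node reverses the corresponding edge.

\begin{proposition}[Pointed Bound]\label{pointed}
A stable pointed curve $C$ of genus $g\geq0$, with at least one marked point,
has at most $3^{-b}F(g)$ automorphisms.
\end{proposition}

\begin{proof}
We induct on the number of irreducible components. Choose a component with a
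marked point, and let $X$ be its normalization, of genus $h$. The automorphism
group $G$ of $C$ acts on $X$; let $H$ be its image in $\Aut X$.

Call the connected components $C_j$ of the union of the other irreducible
components \emph{pieces}. The piece $C_j$ is attached to $X$ at $d_j\geq1$
points. Marking these as well makes it a stable pointed curve, with genus $g_j$,
Betti number $b_j$ and automorphism group $A_j$. We also count each node of the
chosen component with itself as a piece, with $d_j=2$, $g_j=b_j=0$ and $A_j$
trivial. Setting $e_j=g_j+d_j-1$, we have
\[
g=h+\sum e_j,\qquad b=\sum(b_j+d_j-1).
\]
By induction $|A_j|\leq3^{-b_j}F(g_j)$. Since $d_j\leq2^{d_j-1}$ and
$6^{d_j-1}F(g_j)\leq F(e_j)$, this gives
$d_j|A_j|\leq3^{-(b_j+d_j-1)}F(e_j)$. The kernel of $G\to H$ embeds in
$\prod A_j$, so
\begin{equation}\label{step}
3^b|G|\leq\frac{|H|}{\prod d_j}\prod F(e_j).
\end{equation}
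If $|H|\leq F(h)$, the right side is at most $F(g)$ by Lemma \ref{ineq}(1). As
$H$ fixes a point, this settles every case except $h=0$ with $H$ a nontrivial
group of rotations.

In that case, stability gives a marked or attaching point $x\neq0,\infty$ on
$X$. It is moved by $H$, so it is an attaching point, say of $C_1$. Let
$C_1,\dots,C_r$ be the $G$-orbit of this piece. All $|H|$ points of the orbit of
$x$ are attaching points of these pieces, so $|H|\leq rd_1$. If $r>1$, then
$C_1$ contains no marked point of $C$, and stability forces $e_1\geq1$. Thus
$rF(e_1)^r\leq F(re_1)$, whether or not $r=1$, and \eqref{step} gives
\[
3^b|G|\leq rF(e_1)^r\prod_{j>r}F(e_j)\leq F(re_1)\prod_{j>r}F(e_j)\leq F(g).
\qedhere
\]
\end{proof}

\begin{corollary}\label{fix}
Let $C$ be a stable curve of genus $g\geq2$. The stabilizer in $\Aut C$ of any
point of $C$ has order at most $3^{-b}F(g)$.
\end{corollary}

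\begin{proof}
If the point is smooth, mark it. If it is a node, insert a line there, attached
at $0$ and $\infty$ and marked at $1$. The stabilizer extends to this line,
acting by $z\mapsto1/z$ when it exchanges the branches of the node and trivially
otherwise. Neither $g$ nor $b$ has changed.
\end{proof}

\begin{proposition}\label{cycles}
If $C$ is a stable curve of genus $g\geq2$ whose dual graph is not a tree, then
$|\Aut C|<F(g)$.
\end{proposition}

\begin{proof}
Prune leaves from the dual graph until none is left. The remaining graph
$\Gamma$ is invariant under $G=\Aut C$, and its valences $v_i\geq2$ satisfy
$\sum(v_i-2)=2b-2$.

Suppose $b\geq2$. The edges of $\Gamma$ meeting a vertex with $v_i\geq3$ form a
nonempty invariant set. As $v_i\leq3(v_i-2)$ at such vertices, this set has at
most $6(b-1)<3^b$ elements. So some node has an orbit of size less than $3^b$,
and Corollary \ref{fix} finishes this case.

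If $b=1$, then $\Gamma$ is a circle. Let $G^+$ be the subgroup, of index at most
two, which preserves its orientation. Take a node on the circle, and cut $C$ at
the $r$ nodes of its $G^+$-orbit. We get $r$ stable two-pointed curves, permuted
transitively by $G^+$, each of genus $a=(g-1)/r\geq1$. The stabilizer of the
node in $G^+$ acts trivially on the circle, so it embeds in the product of their
automorphism groups. Hence $|G|\leq2rF(a)^r\leq2F(g-1)<F(g)$.
\end{proof}

\section{The curves and the statement of the Main Theorem}

One-pointed curves will always be attached to other curves by their marked
points.

\begin{definition}
Let $R(1)$ be $E$, marked at the origin. For $g\geq2$, write (uniquely)
$g=r2^n+a$ with $r\in\{2,3\}$ and $0\leq a<2^n$. Let $R(g)$ be a line marked at
$\infty$, with copies of $R(2^n)$ attached at the $r$th roots of unity and, if
$a>0$, a copy of $R(a)$ attached at $0$.
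\end{definition}

Thus $R(2^n)$ is a binary tree with $2^n$ tails $E$. The $r$ rotations of the
marked line extend to $R(g)$, so \eqref{rec} and induction show that $R(g)$ has
at least $F(g)$ automorphisms. By the Pointed Bound it has exactly that many.

\begin{theorem}[Main Theorem]\label{main}
Let $g\geq2$. If $g$ appears in the table below, with $n\geq0$, then attaching
the indicated curves to a line gives a maximally symmetric stable curve $C$ of
genus $g$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|c}
$g$ & curves attached & points of attachment & $|\Aut C|$\\\hline
$3\cdot2^n$ & three copies of $R(2^n)$ & cube roots of unity
  & $\frac34\cdot12^g$\\
$4\cdot2^n$ & four copies of $R(2^n)$ & a regular tetrahedron
  & $\frac34\cdot12^g$\\
$5\cdot2^n$ & five copies of $R(2^n)$ & fifth roots of unity
  & $\frac5{16}\cdot12^g$\\
$9\cdot2^n$ & three copies of $R(3\cdot2^n)$ & cube roots of unity
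  & $\frac{81}{256}\cdot12^g$
\end{tabular}
\end{center}
For every other $g$, a maximally symmetric curve $C$ is obtained from $R(g)$ by
forgetting the marked point (and contracting the line if $g=2$), and
\[
|\Aut C|=F(g)=12^g\cdot2^{-s(g)}\left(\tfrac32\right)^{k(g)}.
\]
\end{theorem}

We call the genera in the table \emph{exceptional}. For them $w(g)$ is
$\frac38$, $\frac12$, $\frac14$, $\frac14$ respectively, so the tabulated orders
exceed $F(g)$.

\begin{remark}
The second and fourth rows are the corrections; the rest is the theorem of
\cite{ov}. The four cases there correspond, in order, to $g=2$; to the first row
and to $R(g)$ with $r=3$; to $R(g)$ with $r=2$; and to the third row. The
``appendage'' of genus $a$ in \cite{ov} is our $R(a)$, with one variation. In an
appendage $R(3\cdot2^m+a')$ with $a'>0$, the marked point and $R(a')$ are placed
there on an extra line glued at $\infty$. All the automorphisms counted above
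survive this change, so that variant is maximally symmetric as well. Finally, in
the notation of \cite{ov} one has $s(g)=2k(g)+l(g)+g-N(g)$, which turns $F(g)$
into the expression $6^g2^{N(g)}(3/8)^{k(g)}(1/2)^{l(g)}$ found there.
\end{remark}

\section{Proof of the Main Theorem}

The four sets of attaching points in the table are preserved by groups of orders
$6$, $12$, $10$, $6$. Multiplying by the automorphisms of the attached curves
gives the tabulated numbers. Forgetting the marked point of $R(g)$ loses no
automorphisms. So the curves in the theorem have at least as many automorphisms
as claimed, and only the upper bound remains. It comes from the next lemma.

\begin{lemma}[One Orbit]\label{one}
Let a finite group $H\subset\Aut\Pro^1$ have an orbit of size $r\geq3$, and
suppose that $|H|\,F(a)^r\geq F(ra)$, where $a\geq1$. Then either $a=2^n$ and
$r\leq6$, or $a=3\cdot2^n$ and $r=3$.
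\end{lemma}

\begin{proof}
The classification of finite subgroups gives $|H|\leq\max(2r,60)$, together with
the first line of this table:
\[
\begin{array}{c|ccccc}
r&3&4&5&6&7\\\hline
\text{largest }|H|&6&12&10&24&14\\
2^{\,r-s(r)}&2&8&8&16&16\\
(8/3)^{r-s(r)}&8/3&>18&>18&>50&>50
\end{array}
\]
In particular $|H|<r^2$, so $a$ is a block by Lemma \ref{ineq}(3). The binary
expansion of $r$ then divides $ra$ into $s(r)$ blocks of weight $w(a)$. Thus
$w(ra)\geq w(a)^{s(r)}$, and the hypothesis gives
\[
|H|\geq(1/w(a))^{r-s(r)},\qquad\text{where } 1/w(a)=2\text{ or }8/3.
\]
If $r\geq8$, then
$r-s(r)=\sum_{i\geq1}\lfloor r/2^i\rfloor\geq\lfloor r/2\rfloor+3$, and the right
side exceeds $\max(2r,60)$. If $r\leq7$, the table leaves only the cases stated.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $C$ be a stable curve of genus $g$, let $G=\Aut C$, and suppose that
$|G|>F(g)$. We must show that $g$ is exceptional and that $|G|$ is at most the
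tabulated order.

By Proposition \ref{cycles} the dual graph is a tree, and by Corollary \ref{fix}
no point of $C$ is fixed by $G$. So $G$ preserves no edge of the tree, and
therefore preserves a component $X$. This component is smooth, say of genus $h$.
Let $H$ be the image of $G$ in $\Aut X$. The rest of $C$ consists of stable
one-pointed curves attached to $X$, which we call \emph{limbs}. Suppose they
fall into $t$ orbits, the $i$th consisting of $r_i$ limbs of genus $a_i\geq1$.
Then $g=h+\sum r_ia_i$, and $r_i\geq2$ because no point is fixed. The Pointed
Bound and Lemma \ref{ineq} give
\begin{equation}\label{center}
|G|\leq|H|\prod F(a_i)^{r_i}\leq\frac{|H|}{F(h)\,r_1\cdots r_t}\,F(g).
\end{equation}
The fraction is at most one in each of the following cases.
\begin{enumerate}
\item $h\geq2$. Here $|H|<F(h)$ by \eqref{smooth}.
\item $h=1$. Here $t\geq1$, and $|H|\leq6r_1$.
\item $h=0$ and $t\geq2$. The stabilizer $H_x$ of an attaching point $x$ in the
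first orbit acts freely away from $x$ and one other point. As $r_2\geq2$, the
second orbit contains a free $H_x$-orbit. So $|H|=r_1|H_x|\leq r_1r_2$.
\end{enumerate}
Hence $h=0$ and $t=1$. Dropping indices, we have $g=ra$, $r\geq3$ and
$F(g)<|G|\leq|H|F(a)^r$, so Lemma \ref{one} applies. If $a=2^n$ and
$r=3,4,5,6$, then $|G|/12^g\leq|H|/2^r$ is at most
\[
\tfrac68,\qquad\tfrac{12}{16},\qquad\tfrac{10}{32},\qquad\tfrac{24}{64}
\]
respectively. The first three numbers are the first three rows of the theorem.
The fourth occurs in genus $3\cdot2^{n+1}$ and is less than $\frac34$. If
$a=3\cdot2^n$ and $r=3$, then $|G|/12^g\leq6(3/8)^3=\frac{81}{256}$, which is the
last row.
\end{proof}

\section{The other maximally symmetric curves}

\begin{definition}
A stable one-pointed curve of genus $g$ is \emph{extremal} if it has $F(g)$
automorphisms. A sum $g=\sum g_i$ is \emph{tight} if $F(g)=\prod F(g_i)$.
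\end{definition}

The tight sums are those obtained by grouping the blocks of an optimal
partition, so Lemma \ref{binary} describes them all.

Inequality \eqref{center} also holds for a one-pointed curve whose dual graph is
a tree, with $X$ the marked component and $r_i=1$ allowed. In either setting, if
$|G|\geq F(g)$ and the fraction is at most one, then equality holds at every
step. Consequently:
\begin{itemize}
\item[$(*)$] $|H|=F(h)r_1\cdots r_t$; all limbs are extremal; the sum
$g=h+\sum(r_ia_i)$ is tight; and if $r_i>1$, then $r_i\leq3$ and $a_i$ is a power
of two.
\end{itemize}
For the last clause, suppose $rF(a)^r=F(ra)$ with $r>1$. By Lemma \ref{ineq}(3),
$a$ is a block. The inequalities in the proof of that lemma are strict if
$a=3\cdot2^n$ or $r\geq5$, and $r=4$ is excluded by $4(1/2)^4<1/2$.

\begin{proposition}\label{extremal}
The extremal curves are, recursively:
\begin{enumerate}
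\item $R(1)$;
\item a marked line with two or more extremal curves attached at arbitrary other
points, their genera forming a tight sum;
\item a line marked at $\infty$, with copies of $R(2^n)$ at the $r$th roots of
unity and an extremal curve of genus $a$ at $0$ (omitted if $a=0$), where
$r\in\{2,3\}$ and $r2^n+a$ is tight.
\end{enumerate}
If $g$ is a block, then $R(g)$ is the only extremal curve of genus $g$.
\end{proposition}

\begin{proof}
The listed curves have at least $F(g)$ automorphisms, so they are extremal. For
the converse we induct on $g$. An extremal curve has $b=0$ by the Pointed Bound,
and $h\leq1$ by \eqref{smooth} and \eqref{center}. If $h=1$, then $|H|\leq6$, so
$(*)$ gives $|H|=6$ and all $r_i=1$. Then $X=E$, and there are no limbs because
$H$ fixes only the origin.

If $h=0$, then $H$ is a group of rotations with a free orbit of attaching
points, so $(*)$ applies again. Either $H$ is trivial, which is case 2, or exactly
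one orbit has $r_i>1$, which by induction is case 3. Finally, a block is not a
tight sum of two or more positive terms, so for a block $g>1$ only case 3 with
$a=0$ is possible.
\end{proof}

\begin{theorem}
In an exceptional genus the maximally symmetric curve is unique. In any other
genus $g\geq2$, the maximally symmetric curves are:
\begin{enumerate}
\item the curves obtained from extremal ones by forgetting the marked point and
stabilizing;
\item a line with copies of $R(2^m)$ at $0$ and $\infty$ and copies of $R(2^n)$
at the $r$th roots of unity, where $r\in\{2,3\}$ and $g=2^{m+1}+r2^n$ is tight;
\item if $g=3\cdot2^n+1$ with $n\geq1$, the curve $E$ with copies of $R(2^n)$ at
the three fixed points of an element $\rho\in\Aut(E,0)$ of order three.
\end{enumerate}
\end{theorem}

\begin{proof}
In an exceptional genus, equality in the proof of the upper bound determines
$r$, $a$ and $|H|$, and hence the attaching points up to projective equivalence.
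It also makes the limbs extremal, so they are copies of $R(a)$.

Suppose $g$ is not exceptional. Each listed curve has $F(g)$ automorphisms: in
cases 2 and 3 the central component contributes $2r$ and $18$ respectively.
Conversely, let $|\Aut C|=F(g)$. If $\Aut C$ fixes a point, the construction in
Corollary \ref{fix} gives an extremal curve, and we are in case 1. Otherwise
there is a central component $X$ as in Section 4, with all $r_i\geq2$. Here
$h\leq1$ by \eqref{smooth} and \eqref{center}, and Lemma \ref{one} excludes
$h=0$, $t=1$. So $(*)$ holds, and by Proposition \ref{extremal} each limb is
some $R(2^n)$.

If $h=0$, then $|H|\leq r_1r_2$ forces $t=2$ and $|H|=r_1r_2\in\{4,6,9\}$. Since
$H$ has no fixed point, it is dihedral of order $4$ or $6$. Putting an orbit of
size two at $0$ and $\infty$ gives case 2.

If $h=1$, then $|H|\leq6r_1$ forces $t=1$ and $|H|=6r_1$. So $X=E$, with an
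attaching point as origin, and the translations in $H$ form a $\rho$-invariant
group of order $r_1\in\{2,3\}$. The action of $\rho$ on so small a group is
trivial, so this group consists of the three fixed points of $\rho$. This is
case 3.
\end{proof}

\begin{remark}
Case 3 first occurs in genus seven, with $18\cdot72^3=F(7)$ automorphisms. So,
contrary to Proposition 5.1 of \cite{ov}, a maximally symmetric curve can have an
elliptic component which is not a tail.
\end{remark}

\end{document}
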